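# On traces of bimodules with endopermutation source and isotypies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang proved that a Morita equivalence with an endopermutation source gives an almost isotypy when the source has an integer-valued character, and an isotypy if moreover $p$ is odd and the defect group is abelian. We give a short proof that computes the character of the bimodule by counting direct summands. It uses neither source algebra embeddings nor the classification of endopermutation modules. For odd $p$ the correcting signs are ranks modulo $p$, and the defect group need not be abelian.

*Keywords:* blocks, endopermutation modules, slashed modules, Morita equivalences, isotypies

## 1. Introduction

In the whole paper $p$ is a prime and $\mathcal O$ is a complete discrete valuation ring. Its residue field $k$ is algebraically closed of characteristic $p$, and its field of fractions $K$ has characteristic $0$ and splits every finite group that occurs. A bar on a module or an idempotent denotes reduction to $k$, and $\hat e$ is the block over $\mathcal O$ lifting a block $e$ over $k$.

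We write $\mathbb Z\mathrm{Irr}(G,b)$ and $\mathbb Z\mathrm{IBr}(G,b)$ for the generalised ordinary and Brauer characters in a block $b$ of a finite group $G$. A perfect isometry $\Phi$ induces an isomorphism $\bar\Phi$ on generalised Brauer characters that commutes with the decomposition maps. We extend all these maps $K$-linearly. For a $p$-element $u\in G$ and a block $e$ of $kC_G(u)$, put $d^{(u,e)}(\chi)(s)=\chi(\hat eus)$ for $s\in C_G(u)_{p'}$.

**Notation 1.1.** The blocks $b$ of $\mathcal OG$ and $c$ of $\mathcal OH$ have a common defect group $P$. The source idempotents $i\in(\mathcal OGb)^P$ and $j\in(\mathcal OHc)^P$ determine the same fusion system $\mathcal F$ on $P$. For $Q\le P$, the blocks of $kC_G(Q)$ and $kC_H(Q)$ containing $\mathrm{br}_Q(i)$ and $\mathrm{br}_Q(j)$ are $e_Q$ and $f_Q$. In subscripts, $u$ stands for $\langle u\rangle$.

**Definition 1.2.** Consider perfect isometries $\Phi_Q:\mathbb Z\mathrm{Irr}(C_H(Q),\hat f_Q)\to\mathbb Z\mathrm{Irr}(C_G(Q),\hat e_Q)$ and the equations
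$$d^{(u,e_R)}\circ\Phi_Q=\varepsilon_{Q,u}\,\bar\Phi_R\circ d^{(u,f_R)},\qquad u\in C_P(Q),\quad R=Q\langle u\rangle. \tag{1.1}$$

(i) A *weak isotypy* [Br, Définition 4.6] is a family indexed by the cyclic subgroups of $P$ such that (1.1) holds for $Q=1$ and all $u$, with $\varepsilon_{1,u}=1$.

(ii) An *almost isotypy* [H1, Definition 1.3] is a family indexed by all subgroups of $P$ that satisfies (1.1) with signs $\varepsilon_{Q,u}=\pm1$ and is *equivariant*. This means that $(g,h)\in G\times H$ transports $\Phi_Q$ to $\Phi_{Q'}$ whenever $g$ and $h$ induce the same isomorphism $Q\to Q'$, with ${}^ge_Q=e_{Q'}$ and ${}^hf_Q=f_{Q'}$.

(iii) An *isotypy* [L1, Definition 9.5.1] is an almost isotypy with all $\varepsilon_{Q,u}=1$.

Let $\rho_U$ denote the character of a module $U$, and $\Phi_L$ the map on characters given by tensoring with a bimodule $L$. We prove the following.

**Theorem 1.3.** *Let $V$ be an indecomposable $\mathcal F$-stable endopermutation $\mathcal OP$-module. Let $M$ be an indecomposable summand of*
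$$\mathcal OGi\otimes_{\mathcal OP}\mathrm{Ind}_{\Delta P}^{P\times P}(V)\otimes_{\mathcal OP}j\mathcal OH \tag{1.2}$$
*that induces a Morita equivalence between $\mathcal OGb$ and $\mathcal OHc$. Let $M_Q$ be its $(\Delta Q,e_Q\otimes f_Q^\circ)$-slashed module over $C_G(Q)\times C_H(Q)$; see 2.3.*

(i) *If $\Phi_M$ extends to a weak isotypy, then $\rho_V$ is integer-valued.*

*Suppose now that $\rho_V$ is integer-valued. Put $\hat M_1=M$. For $1\ne Q\le P$, let $\hat M_Q$ be a lift of $M_Q$ that induces a Morita equivalence between $\mathcal OC_G(Q)\hat e_Q$ and $\mathcal OC_H(Q)\hat f_Q$ and has an endopermutation source of determinant $1$.*

(ii) *The family $(\Phi_{\hat M_Q})_{Q\le P}$ is an almost isotypy.*

(iii) *Let $p$ be odd. Let $V_Q$ be an indecomposable summand of $\mathrm{Res}^P_QV$ with vertex $Q$, and define $\varepsilon_Q=\pm1$ by $\varepsilon_Q\equiv\mathrm{rk}\,V_Q\pmod p$. Then $\varepsilon_1=1$ and $(\varepsilon_Q\Phi_{\hat M_Q})_{Q\le P}$ is an isotypy.*

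This is Huang's theorem [H1, Theorem 1.4], except that there (iii) assumes $P$ abelian. Statement (i) goes back to Huang and Zhou [HZ]. The proof in [H1] embeds one source algebra in a matrix algebra over the other and follows local points through the slash construction at fully centralised subgroups. It uses the classification of endopermutation modules both for integrality and for the signs. Here one trace formula (Lemma 3.1) replaces the first part, and two congruences (Lemmas 3.2 and 4.4) replace the classification.

For odd $p$ and arbitrary $P$, the existence of some isotypy also follows from the Rickard equivalence in [H3, Theorem 1.2], again by way of the classification. Statement (iii) has no general analogue for $p=2$; see [H1, Proposition 1.5] and [H5].

Our method is modelled on the classical treatment of $p$-permutation bimodules that began with Broué [Br]. Lemmas 4.1 and 4.4(i) are special cases of results of Biland [Bi], and we include direct proofs. The rank of a source modulo $p$ also appears as a sign in Huang's formula for the Broué invariant [H4].

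As in [H1], the lifts $\hat M_Q$ are part of the data of the theorem. They exist for odd $p$. For $p=2$, contrary to [H1, Proposition 5.5], determinant $1$ cannot always be achieved. A slightly weaker normalisation can, and our proof applies to it as well.

Section 2 collects standard facts. Section 3 treats character values, and Section 4 applies them to bimodules. Theorem 1.3 is proved in Section 5. Section 6, which is not needed for that proof, deals with the existence of the lifts.

## 2. Preliminaries

Modules are finitely generated, and modules over $\mathcal O$ are $\mathcal O$-free. "Summand" means direct summand. For a $p$-group $Y$ and a $Y$-algebra $A$, the Brauer quotient is $A(Y)$ and the Brauer homomorphism is $\mathrm{br}_Y$. A bimodule is a module for $G\times H$ via $(g,h)m=gmh^{-1}$, and $^\circ$ is the linear extension of $h\mapsto h^{-1}$.

**2.1. Brauer pairs.** We use the following facts from [L1] in the setting of Notation 1.1.

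- The block $e_Q$ is determined by $(Q,e_Q)\le(P,e_P)$. If $Q\trianglelefteq R\le P$, then $\mathrm{br}_R(\hat e_Q)e_R=e_R$.
- The isomorphisms in $\mathcal F$ are those induced by $G$-conjugation between the pairs $(Q,e_Q)$.
- By Brauer's second main theorem, the maps $d^{(u,e_u)}$ with $u\in P$ have zero common kernel on $K\otimes\mathbb Z\mathrm{Irr}(G,b)$. Each is onto $K\otimes\mathbb Z\mathrm{IBr}(C_G(u),e_u)$.

The same facts hold for $H$.

**2.2. Counting summands.** Let $Y$ be a $p$-group and $N$ a $Y$-module over $\mathcal O$ or $k$. Let $m_Y(N)$ be the number of terms with vertex $Y$ in a decomposition of $N$ into indecomposables. Let $W$ be an indecomposable endopermutation $Y$-module with vertex $Y$. We say that $N$ has *type $W$* if all these terms are isomorphic to $W$. We allow $m_Y(N)=0$, so summands of $N$ inherit its type.

We need three basic results of Dade [Da]; see also [Th, §28].

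- The reduction $\bar W$ is indecomposable with vertex $Y$.
- We have $\mathrm{End}(W)(Y)=k$. So a $Y$-stable basis of $\mathrm{End}(W)$ has exactly one fixed element, and $(\mathrm{rk}\,W)^2\equiv1\pmod p$.
- For $Q\le Y$, the restriction of $W$ to $Q$ has a type, denoted $W_Q$, and $m_Q(W)>0$.

In this notation, $V$ is $\mathcal F$-stable when $V_Q\cong{}_\varphi V_{\varphi(Q)}$ for all $\varphi\in\mathrm{Hom}_{\mathcal F}(Q,P)$.

Suppose $N$ has type $W$, and write $N=W^m\oplus N'$ with $m=m_Y(N)$. By Higman's criterion, $\mathrm{br}_Y$ kills the projection onto $N'$. Hence, for every idempotent $t\in\mathrm{End}(N)^Y$,
$$\mathrm{End}(N)(Y)=\mathrm{End}(W^m)(Y)\cong\mathrm{Mat}_m(k),\qquad \operatorname{rank}\mathrm{br}_Y(t)=m_Y(tN). \tag{2.1}$$
By Green's indecomposability theorem, $N'$ is a sum of modules induced from proper subgroups. Hence
$$\mathrm{rk}\,N\equiv m\cdot\mathrm{rk}\,W\pmod p,\qquad\text{and}\qquad \rho_N(x)=m\,\rho_W(x)\ \text{ if }Y=\langle x\rangle, \tag{2.2}$$
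where the second formula is for modules over $\mathcal O$. Also $\bar N$ has type $\bar W$ with the same $m$, and $\mathrm{End}(N)(Y)=\mathrm{End}(\bar N)(Y)$.

**2.3. Slashed modules.** Let $L$ be a module for a finite group $\Gamma$, and $(Y,e)$ a Brauer pair of $\Gamma$. We say that $(Y,e)$ *supports* $L$ if $m_Y(\hat eL)>0$.

If $\hat eL$ has a type over $Y$, then (2.1) gives an isomorphism of interior $C_\Gamma(Y)$-algebras
$$\mathrm{End}(\hat eL)(Y)\cong\mathrm{End}_k(L[Y,e])$$
for some $kC_\Gamma(Y)e$-module $L[Y,e]$. This is the *slashed module* of [Bi]. It is unique up to isomorphism by the Skolem–Noether theorem, and so it is compatible with conjugation. It depends only on $\bar L$, and it is nonzero exactly when $(Y,e)$ supports $L$.

**2.4. Presentations.** Call a bimodule *admissible* if it induces a Morita equivalence between two block algebras over $\mathcal O$ and has an endopermutation source. Puig's structure theorem ([Pu, 7.6], [L1, Theorem 9.11.2]) says the following about an admissible $(\mathcal OGb,\mathcal OHc)$-bimodule $L$. One can identify defect groups and choose source idempotents as in Notation 1.1 so that $L$ is a summand of (1.2). Here $V$ is an $\mathcal F$-stable endopermutation source of $L$, for the vertex $\Delta P$.

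We call $(P,i,j,V)$ a *presentation* of $L$. Conjugating it by an element of $G\times H$ gives another presentation.

The data of Theorem 1.3 form a presentation of $M$. Indeed $M$ is a summand of $\mathrm{Ind}_{\Delta P}^{G\times H}V$, so it is admissible. Its vertices therefore have order $|P|$, which makes $\Delta P$ a vertex and $V$ a source.

## 3. On character values

Let $U$ be an indecomposable endopermutation $\mathcal OX$-module with vertex $X$. For $x\in X$, let $\omega_U(x)$ be the trace of $x$ on $U_{\langle x\rangle}$. By 2.2,
$$\rho_U(x)=m_{\langle x\rangle}(\bar U)\,\omega_U(x),\qquad \omega_U(x)\,\omega_U(x^{-1})=1. \tag{3.1}$$
The second equation holds because its left side is the trace of $x$ on $\mathrm{End}(U_{\langle x\rangle})$. Since $\omega_U(x)$ and $\omega_U(x^{-1})$ are algebraic integers,
$$\rho_U(x)\in\mathbb Z\iff\omega_U(x)\in\mathbb Q\iff\omega_U(x)=\pm1.$$

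We write $\varphi_S$ for the Brauer character of a module $S$ over $k$.

**Lemma 3.1.** *Let $L$ be an $\mathcal O\Gamma$-module and $(\langle x\rangle,e)$ a Brauer pair such that $\hat eL$ has type $W$ over $\langle x\rangle$. For $s\in C_\Gamma(x)_{p'}$,*
$$\rho_L(\hat exs)=\rho_W(x)\,\varphi_{L[\langle x\rangle,e]}(s).$$
*In particular, $\rho_L(\hat exs)=0$ if $(\langle x\rangle,e)$ does not support $L$.*

*Proof.* Let $t_\lambda\in\mathcal O\langle s\rangle$ be the idempotent on which $s$ acts as $\lambda$. It commutes with $x$, so (2.2) gives
$$\rho_L(\hat exs)=\sum_\lambda\lambda\,\rho_{t_\lambda\hat eL}(x)=\rho_W(x)\sum_\lambda\lambda\, m_{\langle x\rangle}(t_\lambda\hat eL).$$
By (2.1), $m_{\langle x\rangle}(t_\lambda\hat eL)$ is the dimension of the $\bar\lambda$-eigenspace of $s$ on the slashed module. $\square$

The next lemma is known; see [Th, 28.1 and 52.3] and [H1, Proposition 3.2]. Our argument is in the spirit of the Berman–Higman theorem on torsion units in group rings.

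**Lemma 3.2.** *Let $U$ and $U'$ be indecomposable endopermutation $\mathcal OX$-modules with vertex $X$ and determinant $1$. Then $\omega_U$ takes only the values $\pm1$. If $\bar U\cong\bar U'$, then $\omega_U=\omega_{U'}$.*

*Proof.* Assume that $\bar U'\cong\bar U$ or that $U'$ is the dual $U^*$. It suffices to prove $\omega_{U'}=\omega_U$ in both cases, because $\omega_{U^*}=\omega_U^{-1}$.

Let $\zeta$ be a root of unity whose order is the exponent of $X$; we may assume $X\neq1$. In both cases $U$ and $U'$ have the same multiplicities $m_{\langle x\rangle}$. By (3.1), the class function
$$\theta=\rho_{U'}/\rho_U=\omega_{U'}/\omega_U$$
takes values in $\mathbb Z[\zeta]$, and satisfies $\theta(1)=1$ and $\langle\theta,\theta\rangle=1$.

Each $\rho_U(x)$ is congruent to $\mathrm{rk}\,U$ modulo $1-\zeta$, so it is a unit in the finite local ring $\mathbb Z[\zeta]/(|X|)$. Choose $n\ge1$ with $\rho_U^{\,n}\equiv1$ modulo $|X|$. Then $\theta$ is congruent modulo $|X|$ to the character $\rho_{U'}\rho_U^{\,n-1}$. Hence $\langle\theta,\chi\rangle\in\mathbb Z[\zeta]$ for every character $\chi$ of $X$. This number is rational, since the automorphism $\zeta\mapsto\zeta^r$ sends $\theta(x)\chi(x^{-1})$ to $\theta(x^r)\chi(x^{-r})$.

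Thus $\theta$ is a generalised character of norm $1$ and degree $1$, that is, a linear character. Taking determinants in $\rho_{U'}=\theta\rho_U$ gives
$$\theta^{\,\mathrm{rk}\,U}=\det U'/\det U=1. \tag{3.2}$$
Since $p\nmid\mathrm{rk}\,U$, we conclude that $\theta=1$. $\square$

## 4. On slashed modules and generalised decomposition maps

In this section $L$ is an admissible $(\mathcal OGb,\mathcal OHc)$-bimodule with presentation $(P,i,j,V)$. Put
$$\Gamma=G\times H,\qquad z_Q=\hat e_Q\otimes\hat f_Q^\circ,\qquad\beta_Q=(\Delta Q,\bar z_Q).$$

**Lemma 4.1.** (i) *Every Brauer pair supporting $L$ is conjugate to some $\beta_Q$.*

(ii) *The module $z_QL$ has type $V_Q$ over $\Delta Q$.*

(iii) *The pair $\beta_P$ supports $L$.*

*Proof.* Put $\iota=i\otimes j^\circ$, so that (1.2) is $\mathcal O\Gamma\iota\otimes_{\mathcal O\Delta P}V$. Let $(Y,e)$ be a Brauer pair of $\Gamma$, and let $W$ be an indecomposable summand of $\hat eL$ with vertex $Y$.

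The $(\mathcal OY,\mathcal O\Delta P)$-bimodule $\hat e\mathcal O\Gamma\iota$ is a summand of $\mathcal O\Gamma$, so it is isomorphic to a sum of bimodules $\mathcal O[Yg\Delta P]$. For one of these, $W$ is a summand of
$$\mathcal O[Yg\Delta P]\otimes_{\mathcal O\Delta P}V\cong\mathrm{Ind}^Y_{Y\cap{}^g\Delta P}({}^gV).$$
As $W$ has vertex $Y$, we get $Y={}^g\Delta Q'$ for some $Q'\le P$, and $W\cong{}^gV_{Q'}$.

Multiplying by $g^{-1}$, we see that $\hat e^{\,g}\mathcal O\Gamma\iota$ has a summand isomorphic to $\mathcal O\Delta P$ as an $(\mathcal O\Delta Q',\mathcal O\Delta P)$-bimodule. So its Brauer quotient for the conjugation action of $\Delta Q'$ is nonzero. That quotient is $e^g\,kC_\Gamma(\Delta Q')\,\mathrm{br}_{\Delta Q'}(\iota)$, and $\mathrm{br}_{\Delta Q'}(\iota)$ lies in the block $\bar z_{Q'}$. Hence $(Y,e)={}^g\beta_{Q'}$, which proves (i).

If $(Y,e)=\beta_Q$, then $g$ induces an isomorphism $Q'\to Q$ in $\mathcal F$. So $W\cong V_Q$ by stability, which proves (ii). Finally, $V$ is a summand of $\mathrm{Res}_{\Delta P}L$. So some pair $(\Delta P,e)$ supports $L$, and (iii) follows from (i). $\square$

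In particular $\hat eL$ has a type for every Brauer pair $(Y,e)$, so all slashed modules of $L$ are defined. We write $L_Q=L[\beta_Q]$; note that $L_1=\bar L$.

For a module $S$ in a block $e\otimes f^\circ$ of $k(G_1\times H_1)$, define a map on $p$-regular class functions by
$$T_S(\psi)(s)=\frac1{|H_1|}\sum_{s'\in(H_1)_{p'}}\varphi_S(s,s')\,\psi(s').$$
The scalar products of irreducible Brauer characters are the entries of the inverse Cartan matrix. Therefore $T_S$ kills the Brauer characters outside $f$, and it has a rational matrix with respect to the irreducible Brauer characters.

**Proposition 4.2.** *For every $u\in P$,*
$$d^{(u,e_u)}\circ\Phi_L=\omega_V(u)\,T_{L_u}\circ d^{(u,f_u)}.$$
*The case $u=1$ says that $\bar\Phi_L=T_{\bar L}$.*

*Proof.* We have $\Phi_L(\chi)(g)=|H|^{-1}\sum_{h\in H}\rho_L(g,h)\chi(h)$. Extend this linearly in $g$ and split $H$ into $p$-sections. For $s\in C_G(u)_{p'}$ we obtain
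$$\Phi_L(\chi)(\hat e_uus)=\sum_{v,\,f}\frac1{|C_H(v)|}\sum_{s'\in C_H(v)_{p'}}\rho_L\big((\hat e_u\otimes\hat f^\circ)(us,vs')\big)\,\chi(vs').$$
Here $v$ runs over representatives of the classes of $p$-elements of $H$, chosen to include $u$, and $f$ runs over the blocks of $kC_H(v)$.

By Lemma 3.1, the term for $(v,f)$ vanishes unless $(\langle(u,v)\rangle,e_u\otimes f^\circ)$ supports $L$. In that case Lemma 4.1(i) provides $w\in P$ such that $(u,e_u)$ is $G$-conjugate to $(w,e_w)$ and $(v,f)$ is $H$-conjugate to $(w,f_w)$. The first condition says that $u\mapsto w$ is a morphism in $\mathcal F$. So $(w,f_w)$ is $H$-conjugate to $(u,f_u)$, and therefore $(v,f)=(u,f_u)$.

By Lemmas 3.1 and 4.1(ii), the remaining term is $\omega_V(u)\,T_{L_u}(\psi)(s)$, where $\psi(s')=\chi(us')$. Finally $\psi=\sum_fd^{(u,f)}(\chi)$, and $T_{L_u}$ kills the terms with $f\ne f_u$. $\square$

**Corollary 4.3.** *Let $L'$ be another admissible $(\mathcal OGb,\mathcal OHc)$-bimodule, with $\bar L'\cong\bar L$. If $L$ and $L'$ have sources of determinant $1$, then $\Phi_L=\Phi_{L'}$.*

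*Proof.* The two bimodules have the same slashed modules, so $\beta_P$ supports $L'$. By Lemma 4.1(i) we may conjugate a presentation of $L'$ so that its largest pair is also $\beta_P$. The two presentations then have the same $P$, $e_Q$, $f_Q$ and $\mathcal F$.

Let $V'$ be the source in this presentation of $L'$. By Lemma 4.1(ii) and (iii), both $\bar V$ and $\bar V'$ are the type of $\bar z_P\bar L$, so they are isomorphic. Lemma 3.2 gives $\omega_V=\omega_{V'}$. By Proposition 4.2, $d^{(u,e_u)}\circ(\Phi_L-\Phi_{L'})=0$ for all $u\in P$. Now apply 2.1. $\square$

**Lemma 4.4.** *Let $Q\le P$, $u\in C_P(Q)$, $R=Q\langle u\rangle$ and $x=(u,u)$. Suppose that $\bar z_RL_Q$ has type $W$ over $\langle x\rangle$.*

(i) *We have $L_Q[\langle x\rangle,\bar z_R]\cong L_R$.*

(ii) *If $L_R\ne0$, then $\mathrm{rk}\,V_R\equiv\mathrm{rk}\,V_Q\cdot\dim W\pmod p$.*

*Proof.* Put $Y=\Delta Q$, $X=\Delta R=Y\langle x\rangle$ and $C=C_\Gamma(X)$. The idempotents $z_Q$ and $z_R$ commute with each other and with $XC$. So $N=z_Qz_RL$ is an $\mathcal O[XC]$-module. It has type $V_Q$ over $Y$ and type $V_R$ over $X$. Let $A=\mathrm{End}(N)$. As interior $C$-algebras,
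$$A(Y)=\mathrm{End}_k(\bar z_RL_Q),\qquad A(X)=\mathrm{End}_k(L_R).$$
The second equality uses $\mathrm{br}_X(z_Q)\bar z_R=\bar z_R$.

Let $X'<X$ and $a\in A^{X'}$. By the Mackey formula, $\mathrm{br}_Y(\mathrm{Tr}_{X'}^Xa)$ is $0$ if $Y\not\le X'$. Otherwise it is the relative trace of $\mathrm{br}_Y(a)$ from the proper subgroup $X'\cap\langle x\rangle$ to $\langle x\rangle$. Hence $\mathrm{br}_{\langle x\rangle}\circ\mathrm{br}_Y$ induces a unital homomorphism of interior $C$-algebras
$$\alpha:A(X)\longrightarrow A(Y)(\langle x\rangle).$$

Write $N=V_R^{\,m}\oplus N'$ as in 2.2. The projection onto $N'$ vanishes in the source of $\alpha$, and hence in the target. So to see that $\alpha$ is bijective we may replace $A$ by $\mathrm{End}(V_R^{\,m})$. This algebra has an $X$-stable basis, whose $X$-fixed elements give a basis of both the source and the target. This proves (i).

For (ii), let $t\in A^X$ be the projection onto one summand $V_R$, and put $S=\mathrm{br}_Y(t)\,\bar z_RL_Q$. By (2.1),
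$$\dim S=m_Y(V_R),\qquad m_{\langle x\rangle}(S)=\operatorname{rank}\alpha(\mathrm{br}_Xt)=1.$$
By (2.2), $\mathrm{rk}\,V_R\equiv\dim S\cdot\mathrm{rk}\,V_Q$ and $\dim S\equiv\dim W$ modulo $p$. $\square$

## 5. Proof of Theorem 1.3

We use the notation of Section 4 for $L=M$.

**5.1. Proof of (i).** Let $(\Phi_Q)$ be a weak isotypy with $\Phi_1=\Phi_M$, and let $u\in P$. Since $d^{(u,f_u)}$ is onto, Proposition 4.2 gives $\bar\Phi_u=\omega_V(u)\,T_{M_u}$. The matrix of $\bar\Phi_u$ is integral and nonzero, and that of $T_{M_u}$ is rational. So $\omega_V(u)\in\mathbb Q$, and hence $\rho_V(u)\in\mathbb Z$. $\square$

**5.2. Proof of (ii).** Each $\hat M_Q$ is admissible, and $\Phi_{\hat M_Q}$ is a perfect isometry because it comes from a Morita equivalence [Br]. For every source $U$ of $\hat M_Q$, the function $\omega_U$ has values $\pm1$. This is the hypothesis for $Q=1$, and Lemma 3.2 for $Q\ne1$.

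*Equivariance.* There is nothing to prove for $Q=1$. Otherwise let $(g,h)$ conjugate $\beta_Q$ to $\beta_{Q'}$. It transports $M_Q$ to $M_{Q'}$, so it transports $\hat M_Q$ to an admissible lift of $M_{Q'}$ with a source of determinant $1$. By Corollary 4.3 it transports $\Phi_{\hat M_Q}$ to $\Phi_{\hat M_{Q'}}$.

*Compatibility.* Let $u\in C_P(Q)$, $R=Q\langle u\rangle$ and $x=(u,u)$. Consider the Brauer pair $\gamma=(\langle x\rangle,\bar z_R)$ of $C_G(Q)\times C_H(Q)$. By Lemma 4.1 for $\hat M_Q$, the module $z_R\hat M_Q$ has a type $W$ over $\langle x\rangle$. By Lemma 4.4(i),
$$\hat M_Q[\gamma]\cong M_Q[\gamma]\cong M_R.$$
This module is nonzero, being the reduction of $\hat M_R$. So $\gamma$ supports $\hat M_Q$.

By Lemma 4.1(i) we may therefore conjugate a presentation of $\hat M_Q$ so that $\gamma$ is one of its pairs $\beta$. If $U$ is the source in that presentation, then $\rho_W(x)=\omega_U(u)=\pm1$. Apply Proposition 4.2 to $\hat M_Q$, and its last sentence to $\hat M_R$. We get
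$$d^{(u,e_R)}\circ\Phi_{\hat M_Q}=\rho_W(x)\,T_{M_R}\circ d^{(u,f_R)}=\rho_W(x)\,\bar\Phi_{\hat M_R}\circ d^{(u,f_R)}. \tag{5.1}$$
This is (1.1) with $\varepsilon_{Q,u}=\rho_W(x)$. $\square$

**5.3. Proof of (iii).** By 2.2, $\mathrm{rk}\,V_Q\equiv\pm1\pmod p$, so $\varepsilon_Q$ is well defined. We have $\varepsilon_1=1$ since $V_1=\mathcal O$. Since $V$ is $\mathcal F$-stable, $\varepsilon_Q$ depends only on the $\mathcal F$-isomorphism class of $Q$. So the signed family is equivariant.

Keep the notation of (5.1). The integer $\rho_W(x)$ is a sum of $\mathrm{rk}\,W$ roots of unity of $p$-power order, so it is congruent to $\mathrm{rk}\,W$ modulo $p$. Lemma 4.4(ii) gives $\varepsilon_R\equiv\varepsilon_Q\,\rho_W(x)\pmod p$. Both sides are $\pm1$ and $p$ is odd, so they are equal. Multiplying (5.1) by $\varepsilon_Q$ yields
$$d^{(u,e_R)}\circ(\varepsilon_Q\Phi_{\hat M_Q})=\varepsilon_R\bar\Phi_{\hat M_R}\circ d^{(u,f_R)}.\qquad\square$$

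## 6. On the existence of the lifts

Let $L$ be admissible with presentation $(P,i,j,V)$. The characteristic idempotent of $\mathcal F$ [Ra] acts on $\mathrm{Hom}(P,\mathcal O^\times)$ as a projection $\tau$ onto the $\mathcal F$-stable linear characters, and $\tau$ depends only on $\mathcal F$. Call $L$ *normalised* if $\tau(\det V)=1$. This holds if $\det V=1$. It does not depend on the presentation, because Lemma 4.1 shows that $(\beta_P,V)$ is unique up to conjugation.

**Proposition 6.1.** *Every $M_Q$ has a normalised admissible lift, and Theorem 1.3 remains true for such lifts. For odd $p$ they have sources of determinant $1$.*

*Proof.* The bimodule $M_Q$ induces a Morita equivalence and has an endopermutation source [H2, Theorem 1.2(a)]. Every such bimodule over $k$ has an admissible lift [KL, Theorem 1.13]. Take one, with source $U$ and defect group $D$.

Let $\lambda$ be a fusion-stable linear character of $D$. By [L2, Theorems 1.1 and 3.1], the source algebra has an automorphism that reduces to the identity over $k$ and multiplies each $u\in D$ by $\lambda(u)$. Twisting the lift by it preserves the reduction and replaces $U$ by $\lambda\otimes U$. This multiplies $\tau(\det U)$ by $\lambda^{\mathrm{rk}\,U}$. As $p\nmid\mathrm{rk}\,U$, some $\lambda$ gives a normalised lift.

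Determinants entered the proof of Theorem 1.3 only through (3.2), applied to fusion-stable modules. For those, $\theta=\omega_{U'}/\omega_U$ is fusion-stable. So for normalised sources we still have $\theta^{\mathrm{rk}\,U}=\tau(\det U'/\det U)=1$.

In particular a normalised source has an integer-valued character, so its determinant has order at most $2$. For odd $p$ it is therefore trivial. $\square$

Determinants are known to behave badly for $p=2$; compare [LT]. The following example shows that the weaker normalisation is needed.

**Example 6.2.** Let $p=2$ and $H=(A_4\rtimes\langle y\rangle)\times Z$, where $y$ has order $4$ and acts as a transposition, and $|Z|=2$. Since $O_2(H)$ contains its centraliser, $\mathcal OH$ is a block. Let $a,a'$ be the involutions of $A_4$ interchanged by $y$. Then $P=\langle a,y\rangle\times Z$ is a Sylow subgroup of index $3$. Define a linear character $\pi$ of $P$ by $\pi(a)=\pi(a')=-1$, $\pi(y)=\sqrt{-1}$ and $\pi(Z)=1$.

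Let $P$ act through $\pi(P)\cong C_4\le\mathrm{SL}_2(3)$ on the extraspecial group $E$ of order $27$ and exponent $3$. A faithful $\mathcal OE$-module of rank $3$ extends to an $\mathcal O[E\rtimes P]$-module $U$ with character $1+\pi+\pi^{-1}$ on $P$. Over $P$ it is an indecomposable endopermutation module of determinant $1$.

Form the twisted wreath product $G=E^3\rtimes H$, and let $W$ be the $\mathcal OG$-module of rank $27$ tensor induced from $U$. Its block algebra is $\mathrm{End}(W)\otimes\mathcal OH$. So $M=W\otimes\mathcal OH$ is admissible, with source the type $V$ of $\mathrm{Res}_PW$, and $\rho_V$ is integer-valued.

We have $\mathrm{Res}_PW\cong U\otimes U''$, where $U''$ is tensor induced from a module on which $O_2(H)$ acts through a group of order $2$. Thus $\bar U''$ is a permutation module of dimension $9$, and $\bar V\cong\mathrm{Res}_P\bar U$.

Since $Z$ is central and $\Delta Z$ acts trivially, $M_Z=\bar M$. Suppose it had an admissible lift with a source $V'$ of determinant $1$. As in the proof of Corollary 4.3, we may assume $\bar V'\cong\bar V$. Lemma 3.2 then gives $\omega_{V'}(a)=\omega_U(a)=-1$ and $\omega_{V'}(aa')=\omega_U(aa')=1$. But $a$ and $aa'$ are conjugate in $H$, which contradicts the fusion-stability of $V'$.

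## References

[Bi] E. Biland, Brauer-friendly modules and slash functors, J. Pure Appl. Algebra 218 (2014).

[Br] M. Broué, Isométries parfaites, types de blocs, catégories dérivées, Astérisque 181–182 (1990).

[Da] E. C. Dade, Endo-permutation modules over $p$-groups, I, Ann. of Math. 107 (1978), 459–494.

[H1] X. Huang, On Morita equivalences with endopermutation source and isotypies, arXiv:2405.20268 (numbering of the May 2024 version).

[H2] X. Huang, Stable equivalences with endopermutation source, slash functors, and functorial equivalences, arXiv:2306.00885.

[H3] X. Huang, Fusion-stable endosplit $p$-permutation resolutions, arXiv:2609.15971.

[H4] X. Huang, The Broué invariant of a Morita equivalence with an endopermutation source, arXiv:2610.06560.

[H5] X. Huang, Morita equivalent blocks with an endotrivial source that are not globally isotypic, arXiv:2608.31083.

[HZ] X. Huang, Y. Zhou, Basic Morita equivalences and isotypies, J. Algebra (2020).

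[KL] R. Kessar, M. Linckelmann, Descent of equivalences and character bijections, Springer Proc. Math. Stat. 242 (2018), 181–212.

[LT] C. Lassueur, J. Thévenaz, On the lifting of the Dade group, J. Group Theory 22 (2019).

[L1] M. Linckelmann, The Block Theory of Finite Group Algebras, Vols. I and II, Cambridge University Press, 2018.

[L2] M. Linckelmann, On automorphisms and focal subgroups of blocks, Springer Proc. Math. Stat. 242 (2018); arXiv:1612.07739.

[Pu] L. Puig, On the Local Structure of Morita and Rickard Equivalences between Brauer Blocks, Birkhäuser, 1999.

[Ra] K. Ragnarsson, Classifying spectra of saturated fusion systems, Algebr. Geom. Topol. 6 (2006), 195–252.

[Th] J. Thévenaz, $G$-Algebras and Modular Representation Theory, Oxford University Press, 1995.
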